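\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{The complexity of Whitney's problem and the curve-flat index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1935 Whitney asked which continua carry a non-constant function whose derivative vanishes on them. We determine the exact descriptive complexity of this problem. For functions of class $C^k$ on $\R^n$, $1\le k<n$, these continua form a complete analytic set. For differentiable functions they form a $\bS^1_2$-complete set if $n\geq3$. In the plane they are characterized by an infinite game, and form a complete set for the game class $\Game\bP^0_3$, already among arcs.

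We also show that every nonzero countable ordinal is the curve-flat index of a planar quasiarc, and that every compact metric space is isometric to a curve-flat quotient, of any prescribed nonzero countable order, of a compact subset of Hilbert space. This answers questions of Kaasik and Quilis and of Flores et al.
\end{abstract}

\maketitle

\section{Introduction}

A function $f\colon K\to\R$ on a subset of $\R^n$ is \emph{flat at} $x\in K$ if
\begin{equation}
f(y)-f(x)=o(|y-x|)\qquad\text{as }y\to x,\ y\in K,
\end{equation}
and it is \emph{flat} if this holds at every point of $K$. Following \cite{LP85,CKZ08}, we call a continuum (a nonempty compact connected set) $K\subset\R^n$ a \emph{Whitney set} if it carries a non-constant flat function. Equivalently, some differentiable $f\colon\R^n\to\R$ satisfies $\nabla f=0$ on $K$ without being constant on $K$. If $f$ can be chosen of class $C^k$, we say that $K$ is \emph{$k$-critical}.

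Whitney \cite{Whi35} constructed $(n-1)$-critical arcs in $\R^n$, and asked how far from rectifiable a set must be for this to happen. By a theorem of Morse \cite{Mor39}, $\R^n$ contains no $n$-critical continuum. Graphs of continuous functions on an interval are not $1$-critical \cite{Cho44}, whereas fractal quasiarcs are \cite{Nor89}; see also \cite{Haj03}. Cs\"ornyei, Kali\v{s} and Zaj\'{\i}\v{c}ek \cite{CKZ08} proved that a Whitney arc need not be $1$-critical, although the two notions agree for quasiarcs. So there are two problems, a smooth one and a differentiable one.

For $1$-critical continua there are characterizations by Wen and Xi \cite{WX09} and by Aliaga, Gartland, Petitjean and Proch\'azka \cite{AGPP22}. The second one collapses the curve-fragments of a metric space $M$ repeatedly, which produces a transfinite sequence of \emph{curve-flat quotients} $M^\alpha_{cf}$ (see Section \ref{Prelim}). The sequence stabilizes at the \emph{curve-flat index} $\alpha_{cf}(M)$, and a continuum is $1$-critical exactly when its last quotient has more than one point.

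\medskip

In this paper we determine how simple an answer to Whitney's problem can be. The subcontinua of $[0,1]^n$ form a compact metric space $\mathcal C_n$ under the Hausdorff distance, so the question has a precise meaning in descriptive set theory. The model is the theorem of Kaufman and Solovay that the closed sets of uniqueness for trigonometric series form a complete coanalytic set, and so have no Borel description (see \cite{KL87}). The smooth problem behaves in the same way.

\begin{thmx}\label{ThmSmooth}
Let $1\le k<n$. The $k$-critical continua form a complete analytic subset of $\mathcal C_n$. The reduction can be chosen to take its values in the quasiarcs.
\end{thmx}

In particular, the criteria of \cite{WX09,AGPP22} cannot be replaced by a Borel condition. The differentiable problem is strictly harder, and its complexity depends on the dimension. This is our main result. Here $\Game\bP^0_3$ is the class of sets of the form ``player I has a winning strategy'' for games on the integers with $F_{\sigma\delta}$ payoff.

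\begin{thmx}\label{ThmDiff}
Let $\mathcal W_n\subset\mathcal C_n$ be the family of Whitney sets.
\begin{enumerate}
\item $\mathcal W_2$ is $\Game\bP^0_3$-complete. The reduction can be chosen to take its values in the arcs.
\item $\mathcal W_n$ is $\bS^1_2$-complete for every $n\ge3$.
\end{enumerate}
\end{thmx}

Part (1) has a positive half. A planar continuum is a Whitney set if and only if player I wins an explicit game, in which he has to produce flatness at just one point, revealed to him gradually by his opponent (Theorem \ref{ThmGame}). The game is determined, so a planar continuum which is \emph{not} a Whitney set also has a witness, namely a winning strategy for the opponent. The other half says that this criterion is optimal: every game with $F_{\sigma\delta}$ payoff can be built into the shape of an arc. It follows that $\mathcal W_2$ is neither analytic nor coanalytic, and that no Borel operation on planar arcs reduces the differentiable problem to the criterion of \cite{AGPP22}.

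Part (2) says that from dimension three on, no characterization of Whitney sets has lower complexity than the definition itself. In particular, no Borel operation reduces the spatial problem to the planar one.

\medskip

Our starting point is the work of Kaasik and Quilis \cite{KQ26}. They proved that Lipschitz quotient maps between compact spaces do not increase the curve-flat index, and they constructed abstract compact spaces of arbitrarily high countable index. They asked whether the index has a countable bound on subsets of $\R^n$, and whether high index is compatible with euclidean embeddability, the doubling property or finite Nagata dimension \cite[Questions 1 and 3]{KQ26}. The arcs behind Theorem \ref{ThmSmooth} settle this.

\begin{thmx}\label{ThmIndex}
For every countable ordinal $\alpha\geq1$ there is a quasiarc $A\subset\R^2$ of $\sigma$-finite length with $\alpha_{cf}(A)=\alpha$.
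\end{thmx}

So the criterion of \cite{AGPP22} needs all countable ordinals, even in the plane. Together with \cite[Section 4]{KQ26}, the theorem also shows that no compact space has every planar quasiarc as a Lipschitz quotient. The proof iterates the idea of the example of index $2$ in \cite[Example 5.25]{AGPP22}, as suggested there.

Flores et al.\ \cite[Remark 6.9]{Flo+24} asked whether every compact metric space is the curve-flat quotient of a compact space. The main construction of \cite{KQ26} achieves this, at every countable order, up to distortion $1+\eps$. We remove the distortion and identify the quotients of euclidean sets.

\begin{thmx}\label{ThmReal}
Let $M$ be a nonempty compact metric space and let $\alpha\ge1$ be a countable ordinal. There is a compact set $K\subset\ell_2$ with $\alpha_{cf}(K)\geq\alpha$ such that $K^\alpha_{cf}$ is isometric to $M$. One can choose $K$ in a finite-dimensional euclidean space if and only if $M$ has finite upper box dimension.
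\end{thmx}

Section \ref{Prelim} collects the definitions and a family of arcs modelled on Whitney's example. Theorems \ref{ThmIndex} and \ref{ThmReal} are proved in Sections \ref{SecIndex} and \ref{SecReal}, and Theorem \ref{ThmSmooth} in Section \ref{SecSmooth}. Sections \ref{SecPlane} and \ref{SecSpace} contain the two parts of Theorem \ref{ThmDiff}, and depend only on Section \ref{Prelim}. The last section lists some questions.

\section{Preliminaries}\label{Prelim}

We write $\N=\{0,1,2,\dots\}$. Lebesgue outer measure on $\R$ is denoted by $\lambda$, and $\Ha^k$ is the Hausdorff measure defined by sums of $k$-th powers of diameters. The length of a word $s$ is $|s|$, and $s|m$ is the word formed by its first $m$ letters. A \emph{tree} is a set of finite words closed under initial segments, and $[T]$ is the set of infinite branches of a tree $T$. An arc in $\R^n$ is a \emph{quasiarc} if the subarc between any two of its points $x,y$ has diameter at most $C|x-y|$, for a fixed $C$.

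\subsection{Curve-flat quotients}

A \emph{curve-fragment} in a metric space $(M,d)$ is a Lipschitz map $\varphi\colon J\to M$ with $J\subset\R$ compact. One sets
\[
d_{cf}(x,y)=\inf\lambda([\min J,\max J]\setminus J),
\]
where $\varphi$ ranges over the $1$-Lipschitz curve-fragments with $\varphi(\min J)=x$ and $\varphi(\max J)=y$. Define pseudometrics on $M$ by $d^0=d$, $d^{\alpha+1}=(d^\alpha)_{cf}$, and $d^\alpha=\inf_{\beta<\alpha}d^\beta$ at limit ordinals. The successor step is computed in the metric quotient $M^\alpha_{cf}$ of $(M,d^\alpha)$. We write $d^\alpha_M$ when the space has to be named. The index $\alpha_{cf}(M)$ is the least $\alpha$ with $d^{\alpha+1}=d^\alpha$.

A Lipschitz function $f\colon M\to\R$ is \emph{curve-flat} if $\lambda(f(\varphi(J)))=0$ for every curve-fragment. We use the following facts from \cite[Section 5]{AGPP22}; see also \cite[Section 2]{KQ26}.
\begin{enumerate}[label=(F\arabic*)]
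\item\label{F1} An $L$-Lipschitz curve-flat function is $L$-Lipschitz for $d_{cf}$.
\item\label{F2} An $L$-Lipschitz map $M\to M'$ is $L$-Lipschitz from $d_M^\alpha$ to $d_{M'}^\alpha$, for every $\alpha$.
\end{enumerate}
Clearly $d_{cf}$ vanishes along rectifiable curves. Hence it vanishes on every continuum of finite $\Ha^1$-measure, since these are rectifiably connected \cite[Section 4.4]{AT04}.

A space is \emph{purely $1$-unrectifiable} if the image of each curve-fragment is $\Ha^1$-null. Equivalently, it contains no bi-Lipschitz copy of a compact subset of $\R$ of positive measure \cite[Section 1]{AGPP22}. By the Lebesgue density theorem, spaces bi-Lipschitz equivalent to ultrametric spaces have this property.

\subsection{Flat functions}

Whitney's extension formula turns a flat function on a compact set $K$ into a function on $\R^n$ which is smooth off $K$ and has derivative zero at each point of $K$. This gives the equivalence stated in the introduction. We also need two classical theorems.
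\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} \cite{Whi34} If $K\subset\R^n$ is compact and $f\colon K\to\R$ satisfies $f(y)-f(x)=o(|y-x|^k)$ uniformly, then $f$ has a $C^k$ extension whose gradient vanishes on $K$.
\item\label{W2} \cite{Mor39} The critical set of $f\in C^k(\R^n)$ is a countable union of sets $E$ such that, for each $x\in E$, we have $f(y)-f(x)=o(|y-x|^k)$ as $y\to x$ in $E$.
\end{enumerate}
The next lemma is standard.

\begin{lemma}\label{LemNull}
Let $E$ be a metric space of $\sigma$-finite $\Ha^k$-measure. If $f\colon E\to\R$ satisfies $f(y)-f(x)=o(d(x,y)^k)$ as $y\to x$ for every $x\in E$, then $\lambda(f(E))=0$.
\end{lemma}
\begin{proof}
We may assume $\Ha^k(E)<\infty$. Fix $\eps>0$, and let $E_j$ be the set of those $x$ for which $|f(y)-f(x)|\le\eps d(x,y)^k$ whenever $d(x,y)<1/j$. Covering $E_j$ by sets of diameter less than $1/j$ gives $\lambda(f(E_j))\le\eps\Ha^k(E)$. The sets $E_j$ increase to $E$, so $\lambda(f(E))\le\eps\Ha^k(E)$.
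\end{proof}

In particular, a flat function is constant on every polygonal arc in its domain.

\subsection{Complexity classes and games}

We refer to \cite{Kec95}, and to \cite[6D]{Mos09} for the game quantifier. The class $\bP^0_3$ consists of the $F_{\sigma\delta}$ sets, and $\bS^1_2$ consists of the projections of coanalytic sets.

Let $X$ be a Polish space and $P\subset X\times\N^\N$. For $\xi\in X$, let players I and II choose natural numbers alternately, and declare I the winner if the resulting sequence $p$ satisfies $(\xi,p)\in P$. Then $\Game P$ is the set of $\xi$ for which I has a winning strategy, and $\Game\bP^0_3$ is the class of all $\Game P$ with $P\in\bP^0_3$. By a theorem of Davis \cite{Dav64}, in a game with $\bP^0_3$ payoff one of the players has a winning strategy. So the sets in $\Game\bP^0_3$ and their complements are $\bS^1_2$. The class contains all analytic and all coanalytic sets, as one sees by ignoring the moves of one player.

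A set $W$ is \emph{complete} for a class if it belongs to the class, and every subset of $2^\N$ in the class is the preimage of $W$ under a continuous map, called a \emph{reduction}.

\subsection{Pruned Whitney arcs}\label{SubArcs}

Let $n,q,N\ge2$ be integers with $N\le(q-1)^n$. Let $Q=[0,1]^n$, and let $a$ and $b$ be the centres of its faces $x_1=0$ and $x_1=1$. Choose pairwise disjoint closed cubes $Q_1,\dots,Q_N$ in the interior of $Q$, where $Q_i=S_i(Q)$ for a homothety $S_i$ of ratio $1/q$. Choose pairwise disjoint polygonal arcs $P_0,\dots,P_N$ which join $a$ to $S_1(a)$, each $S_i(b)$ to $S_{i+1}(a)$, and $S_N(b)$ to $b$, and which lie in $\operatorname{int}Q\setminus\bigcup_iQ_i$ apart from their endpoints. They can be drawn one after another, since the available region stays connected until the last one is drawn. We call this configuration a \emph{$(q,N)$-pattern}.

For a word $s=s_1\dots s_m$ over $\{1,\dots,N\}$ put $S_s=S_{s_1}\circ\dots\circ S_{s_m}$, and let $Q_s,a_s,b_s$ be the images of $Q,a,b$ under $S_s$. An infinite word $u$ is identified with the point $\bigcap_mQ_{u|m}$. The arcs $S_s(P_i)$ are called \emph{connectors}. For a tree $T$ over this alphabet, possibly empty, put
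\[
\Gamma_T=[T]\ \cup\ \bigcup_{s\in T}\bigcup_{i=0}^NS_s(P_i)\ \cup\bigcup_{s\text{ minimal outside }T}[a_s,b_s].
\]
This is an arc from $a$ to $b$, on which the points of $[T]$ appear in lexicographic order. If $s$ is in $T$ or is minimal outside $T$, then $\Gamma_T\cap Q_s$ is the subarc from $a_s$ to $b_s$. For a finite non-atomic measure $\mu$ on $[T]$, let $f_\mu(x)$ be the measure of the subarc from $a$ to $x$.

\begin{lemma}\label{LemArc}
The arc $\Gamma_T$ is a quasiarc. There is $c>0$, depending only on the pattern, with the following property. If $f_\mu(x)\ne f_\mu(y)$ and $s$ is the longest word with $x,y\in Q_s$, then
\[
|x-y|\ge cq^{-|s|}\qquad\text{and}\qquad|f_\mu(x)-f_\mu(y)|\le\mu(Q_s).
\]
\end{lemma}
\begin{proof}
Let $c$ be the least distance between two disjoint members of the finite family of all $Q_i$, $P_i$, $S_i(Q_j)$ and $S_i(P_j)$. Take $x\neq y$ in $\Gamma_T$ and let $s$ be the longest word with $x,y\in Q_s$. If $s\notin T$, both points lie on one segment of $\Gamma_T$. If $s\in T$, the subarc between them lies in $Q_s$. If moreover $|x-y|<cq^{-|s|}$, then one of the points lies on a connector $S_s(P_i)$, and the other lies on the same connector, or on the connector or segment that continues it inside an adjacent cube.

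So either $s\in T$ and $|x-y|\ge cq^{-|s|}$, or the subarc between $x$ and $y$ misses $[T]$ and lies in a rescaled copy of one of finitely many polygonal arcs. All assertions follow.
\end{proof}

\section{Planar arcs with prescribed curve-flat index}\label{SecIndex}

We prove a more precise form of Theorem \ref{ThmIndex}, which is needed in the next section. Give $2^\N$ the ultrametric $4^{-m}$, where $m$ is the length of the longest common initial segment.

\begin{proposition}\label{PropIndex}
For every countable ordinal $\alpha\ge1$ there are a quasiarc $A\subset\R^2$ of $\sigma$-finite length and a bi-Lipschitz copy $D\subset A$ of $2^\N$ such that:
\begin{enumerate}
\item $d_A^\alpha\equiv0$;
\item for each $\gamma<\alpha$ there is $c_\gamma>0$ with $d_A^\gamma(x,y)\ge c_\gamma|x-y|$ for all $x,y\in D$.
\end{enumerate}
In particular, $\alpha_{cf}(A)=\alpha$.
\end{proposition}

\begin{proof}
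For $\alpha=1$ take a segment. Let $\alpha\ge2$ and fix a planar $(4,7)$-pattern. For $2\le\beta\le\alpha$ we choose a set of letters $E_\beta$ and ordinals $\beta_m<\beta$, $m\in\N$:
\begin{itemize}
\item if $\beta$ is a successor, $E_\beta=\{1,3,5,7\}$ and $\beta_m=\beta-1$;
\item if $\beta$ is a limit, $E_\beta=\{1,3\}$ and $(\beta_m)_m$ is an increasing sequence of successors, all at least $2$, with supremum $\beta$.
\end{itemize}
Give the empty word the label $\alpha$. If $s$ has label $\beta\ge2$, give $si$ the label $\beta$ when $i\in E_\beta$, and the label $\beta_{|s|}$ otherwise. Let $T$ be the tree of words with label at least $2$, and put $A=\Gamma_T$ and $D=\{1,3\}^\N$.

For $s\in T$ with label $\beta$, let $C_s$ be the set of infinite words that continue $s$ with letters from $E_\beta$. Then $\Ha^1(C_s)<\infty$, and $\Ha^1(C_s)=0$ if $\beta$ is a limit. Labels are eventually constant along each branch. So the sets $C_s$ cover $[T]$, and $A$ has $\sigma$-finite length.

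\smallskip\noindent\textbf{Part 1: Upper bound.}
We show by induction on $\beta$ that $d_A^\beta$ vanishes on $A\cap Q_s$ if $s$ has label $\beta$. For $\beta=1$ this set is a segment. For $\beta\ge2$ it is the union of $C_s$, countably many connectors, and countably many subarcs with smaller labels. If $\beta$ is a limit, its image in $A^\beta_{cf}$ is therefore an $\Ha^1$-null continuum, that is, a point. If $\beta$ is a successor, its image in $A^{\beta-1}_{cf}$ is a continuum of finite $\Ha^1$-measure, which collapses at the next step. This proves (1).

\smallskip\noindent\textbf{Part 2: Lower bound.}
Suppose that $s\in T$ has a successor label. Let $\mu_s$ be the measure on $C_s$ that gives mass $4^{-|t|}$ to each $Q_t\subset Q_s$ meeting $C_s$, and put $f_s=f_{\mu_s}$.

\begin{claim}\label{ClaimLip}
If $s\in T$ has a successor label $\beta>\gamma$, then $f_s$ is $c^{-1}$-Lipschitz for $d_A^\gamma$. Consequently, $d_A^\gamma(x,y)\ge c4^{-|s|}$ whenever $A\cap Q_s$ lies between $x$ and $y$.
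\end{claim}

We use induction on $\gamma$, for all $s$ at once. The case $\gamma=0$ is Lemma \ref{LemArc}, and the limit case is immediate. Assume the claim for $\gamma$, and let $s$ have a successor label $\beta>\gamma+1$.

We first check that the image of $C_s$ in $A^\gamma_{cf}$ is purely $1$-unrectifiable. For $\gamma=0$ this holds because $C_s$ is bi-Lipschitz equivalent to an ultrametric space. Let $\gamma\ge1$, and let $x\ne y\in C_s$ have longest common initial word $t$. For some even $i$, the subarc $A\cap Q_{ti}$ lies between them, and $ti$ has label $\beta-1>\gamma$. Put $u=ti$ if $\beta-1$ is a successor, and $u=ti2$ otherwise. If $|t|$ exceeds a bound depending only on $\beta$ and $\gamma$, then $u$ has a successor label greater than $\gamma$. The inductive hypothesis then gives
\[
c4^{-|t|-2}\le d_A^\gamma(x,y)\le|x-y|\le\sqrt2\cdot4^{-|t|}.
\]
So the image of $C_s$ is a finite union of compact sets, each bi-Lipschitz equivalent to an ultrametric space, as required.

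Off $C_s$ the function $f_s$ takes only countably many values. Hence it is curve-flat on $A^\gamma_{cf}$, and \ref{F1} gives the claim for $\gamma+1$.

\smallskip
To prove (2), fix $\gamma<\alpha$. If $\alpha$ is a limit choose $m_0$ with $\alpha_{m_0}>\gamma$, and otherwise put $m_0=0$. Let $x,y\in D$ begin with $t1$ and $t3$, and put $m=\max\{m_0,|t|+1\}$. The word $u=(x|m)5$ belongs to $T$ and has a successor label greater than $\gamma$, and $A\cap Q_u$ lies between $x$ and $y$. By Claim \ref{ClaimLip}, $d_A^\gamma(x,y)\ge c4^{-m_0-2}4^{-|t|}$.
\end{proof}

\section{Isometric realization of curve-flat quotients}\label{SecReal}

The set in Theorem \ref{ThmReal} will be a grid. Each row and each column represents a point of $M$ and collapses at step $\alpha$. A column passes over a row at a height equal to the distance between the points they represent. The next lemma provides the model for the rows and columns. Its coding of $M$ by a Cantor set is of a known kind; compare \cite{BK24}.

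\begin{lemma}\label{LemY}
Let $(M,d)$ be a nonempty compact metric space and $\alpha\geq1$ a countable ordinal. There are compact sets $Z\subset Y$ in a separable Hilbert space $H$ and a surjection $\pi\colon Z\to M$ such that:
\begin{enumerate}
\item $d_Y^\gamma\equiv0$ if and only if $\gamma\ge\alpha$;
\item for each $\gamma<\alpha$ there is $C_\gamma$ with $d(\pi z,\pi z')\le C_\gamma\, d_Y^\gamma(z,z')^2$ for all $z,z'\in Z$.
\end{enumerate}
If $M$ has finite upper box dimension, $H$ can be chosen finite-dimensional.
\end{lemma}

\begin{proof}
Let $0<r_{j+1}\le r_j/2$ for $j\in\N$, and let $M_j\subset M$ be finite and $r_j$-dense. Given $(v_j)_j\in\prod_jM_j$, put $x_0=v_0$. Put $x_{j+1}=v_{j+1}$ if $d(v_{j+1},x_j)\le2r_j$, and $x_{j+1}=x_j$ otherwise. Then $(v_j)_j\mapsto\lim_jx_j$ maps $\prod_jM_j$ onto $M$. Sequences that agree up to the index $j$ have images at distance at most $8r_j$. We call this map the coding map. Let $A$ and $D$ be as in Proposition \ref{PropIndex}.

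Suppose first that $M$ has finite upper box dimension. Take $r_j=16^{-2^{j+2}}$. For some integer $p$ we can arrange that $M_j$ has at most $2^{p2^j}$ points for all $j$. Put $Y=A^p$ and $Z=D^p$, and view $Z$ as the space of sequences over an alphabet of $2^p$ letters. Cut the sequences into consecutive blocks of lengths $1,2,4,\dots$, map the blocks of length $2^j$ onto $M_j$, and let $\pi$ be the composition with the coding map. If $z$ and $z'$ have exactly $m$ initial letters in common, then $d(\pi z,\pi z')\le C16^{-m}$. On the other hand, \ref{F2} applied to a coordinate projection shows that $d_Y^\gamma(z,z')$ is at least a fixed multiple of $c_\gamma4^{-m}$. This gives (2).

In general take $r_j=4^{-j}$. Translate $A$ so that $0\in D$, and fix $e\in D\setminus\{0\}$. Let $H$ be the $\ell_2$-sum of planes indexed by the pairs $(j,v)$ with $v\in M_j$. Place a copy of $2^{-j}A$ in the plane $(j,v)$, and let $Y_j$ be the union of these copies over $v\in M_j$. Then $Y=\prod_jY_j$ is compact in $H$. Identifying $v\in M_j$ with the point $2^{-j}e$ of its plane, we obtain $Z=\prod_jM_j\subset Y$. Let $\pi$ be the coding map. If $z$ and $z'$ first differ at the index $j$, then $d(\pi z,\pi z')\le C4^{-j}$, while projecting onto one plane gives $d_Y^\gamma(z,z')\ge c_\gamma2^{-j}|e|$. Again (2) follows.

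In both cases, two points of $Y$ that differ in finitely many factors are joined by a finite chain of copies of $A$ in $Y$. Such pairs are dense, so $d_Y^\alpha\equiv0$. Since $Y$ projects onto a copy of $A$, it does not collapse earlier.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmReal}]
Take $Y,Z,\pi$ from Lemma \ref{LemY}. Fix $\Delta>\diam(M)$ and put $\eta=1/(2\Delta)$. After dilating $Y$ we have $d(\pi z,\pi z')\le\eta|z-z'|^2$. For $y\in Y$ and $z\in Z$ put
\[
h(y,z)=\max_{z'\in Z}\big(d(\pi z',\pi z)-\eta|z'-y|^2\big)_+.
\]
This function is continuous, Lipschitz in $y$, and has values in $[0,\Delta]$. By the triangle inequality, $h(z',z)=d(\pi z',\pi z)$ for $z'\in Z$.

In $H\oplus_2H\oplus_2\R$, the \emph{row} and the \emph{column} of $z\in Z$ are the sets
\[
\{(z,y,0):y\in Y\}\qquad\text{and}\qquad\{(y,z,h(y,z)):y\in Y\}.
\]
Let $K_0$ be the union of the rows, $K_1$ the union of the columns, and $K=K_0\cup K_1$. These sets are compact. Define $\Phi\colon K\to M$ to be $\pi z$ on the row and on the column of $z$.

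The map $\Phi$ is well defined and $1$-Lipschitz. Indeed, put $\delta=d(\pi z',\pi z)$. For two rows or two columns, use $\delta^2\le\Delta\eta|z-z'|^2\le|z-z'|^2$. For the points $(z',y',0)$ and $(y,z,h(y,z))$, use
\[
\delta^2-h(y,z)^2\le2\Delta\big(\delta-h(y,z)\big)_+\le|z'-y|^2.
\]

Fix $x\in M$ and put $F=d(x,\Phi(\cdot))$. We show by induction on $\gamma\le\alpha$ that $F$ is $1$-Lipschitz for $d_K^\gamma$. Only the step from $\gamma<\alpha$ to $\gamma+1$ needs an argument. Both coordinate projections $K\to Y$ are $1$-Lipschitz. So \ref{F2} and Lemma \ref{LemY} give
\[
|F(u)-F(v)|\le C_\gamma\,d_K^\gamma(u,v)^2\qquad\text{if }u,v\in K_0\text{ or }u,v\in K_1.
\]
By Lemma \ref{LemNull}, $F$ is curve-flat on $K^\gamma_{cf}$, and \ref{F1} completes the step. Hence $d_K^\alpha(u,v)\ge d(\Phi u,\Phi v)$ for all $u,v\in K$.

Conversely, rows and columns are Lipschitz images of $Y$, so $d_K^\alpha$ vanishes on each of them. The row of $z'$ contains $(z',z,0)$, and the column of $z$ contains $(z',z,d(\pi z',\pi z))$. In particular the row and the column of $z$ meet. It follows that $d_K^\alpha(u,v)\le d(\Phi u,\Phi v)$, so $\Phi$ induces an isometry of $K^\alpha_{cf}$ onto $M$. A row projects onto $Y$ and so does not collapse before step $\alpha$. Thus $\alpha_{cf}(K)\ge\alpha$.

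If $M$ has finite upper box dimension, then $K$ lies in a finite-dimensional space. The converse holds because $K^\alpha_{cf}$ is a Lipschitz image of $K$.
\end{proof}

\section{Whitney's problem: The smooth case}\label{SecSmooth}

We now replace the ordinal labels of Section \ref{SecIndex} by the nodes of an arbitrary tree.

\begin{proof}[Proof of Theorem \ref{ThmSmooth}]
The pairs $(K,f)\in\mathcal C_n\times C^k(\R^n)$ such that $\nabla f=0$ on $K$ and $f$ is not constant on $K$ form a Borel set. So the family of $k$-critical continua is analytic. Among the nonempty trees over $\N$, those with an infinite branch form a complete analytic set \cite[27.1]{Kec95}. We reduce this set to our family.

Since $k<n$, we can choose $q$ with $N:=q^k+1\le(q-1)^n$. Fix a $(q,N)$-pattern in $\R^n$ and a map $\nu\colon\N\to\N$ that takes each value infinitely often. Given a nonempty tree $R$ over $\N$, we label some words over $\{1,\dots,N\}$ by elements of $R$. The empty word has the empty label. If $s$ has label $t$, then $si$ has label $t$ for $i<N$. The word $sN$ has label $t^\frown\nu(|s|)$ if this sequence is in $R$, and is unlabelled otherwise.

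Let $T$ be the tree of labelled words. Each level of $T$ is determined by finitely many membership conditions on $R$, so the quasiarc $\Gamma_T$ depends continuously on $R$.

Suppose that $R$ has no infinite branch. Then each branch of $T$ contains the letter $N$ only finitely often. For every $s$, the words that continue $s$ with letters less than $N$ form a set of finite $\Ha^k$-measure. Hence $\Gamma_T$ has $\sigma$-finite $\Ha^k$-measure. If $f\in C^k(\R^n)$ and $\nabla f=0$ on $\Gamma_T$, then the interval $f(\Gamma_T)$ is null by \ref{W2} and Lemma \ref{LemNull}. So $\Gamma_T$ is not $k$-critical.

Suppose that $R$ has an infinite branch $y$. Let $T'\subset T$ consist of the words whose labels are initial segments of $y$. Each word of $T'$ has $q^k$ or $q^k+1$ children in $T'$; call it \emph{full} in the second case. Let $\mu$ be the probability measure on $[T']$ that divides the mass of each word equally among its children. If $s\in T'$ has $e(s)$ full proper initial segments, then
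\[
q^{k|s|}\mu(Q_s)=(1+q^{-k})^{-e(s)}.
\]
Every branch of $T'$ passes through infinitely many full words. This is clear if its label changes infinitely often, and otherwise it follows from the choice of $\nu$. By K\"onig's lemma, $e(s)\to\infty$ uniformly as $|s|\to\infty$. Lemma \ref{LemArc} now gives $f_\mu(x)-f_\mu(x')=o(|x-x'|^k)$ uniformly on $\Gamma_T$. Since $f_\mu(a)=0$ and $f_\mu(b)=1$, the arc is $k$-critical by \ref{W1}.
\end{proof}

\section{Whitney's problem: The differentiable case in the plane}\label{SecPlane}

\subsection{A game that characterizes planar Whitney sets}

Let $\Lambda_m$ be the union of the boundaries of the closed dyadic squares of side $2^{-m}$ in $[0,1]^2$. Let $\mathcal P$ be the countable set of functions on $[0,1]^2$ obtained by bilinear interpolation of rational values at the vertices of some dyadic grid.

For $K\in\mathcal C_2$ the game $G(K)$ is played as follows. Put $B_0=[0,1]^2$. In round $m\in\N$, player I chooses $g_m\in\mathcal P$, and then II chooses one of the four closed dyadic quarters $B_{m+1}$ of $B_m$. Let $x$ be the common point of the squares $B_m$. Player I wins if the following three conditions hold.
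\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\diam g_0(K)\ge3$.
\item\label{G2} For each $m\ge1$ there is $r>0$ such that $|g_m-g_{m-1}|\le2^{-m}(\dist(\cdot,\Lambda_m)-r)_+$ on $K$.
\item\label{G3} Either $x\notin K$, or the function $\lim_mg_m$ on $K$ is flat at $x$.
\end{enumerate}

\begin{theorem}\label{ThmGame}
A continuum $K\in\mathcal C_2$ is a Whitney set if and only if player I has a winning strategy in $G(K)$. Consequently $\mathcal W_2\in\Game\bP^0_3$.
\end{theorem}

\begin{proof}
Let $f$ be flat and non-constant on $K$. By Lemma \ref{LemNull}, the set $E=f(K\cap\bigcup_m\Lambda_m)$ is null. This is where the dimension is used. Choose an open set $U\supset E$ with $\lambda(U)<\lambda(f(K))$, and put $\psi(t)=\lambda([\min f,t]\setminus U)$ for $t\in f(K)$. The function $\psi$ is Lipschitz, non-constant, and locally constant on $U\cap f(K)$. So $\psi(E)$ is countable.

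There is an increasing bi-Lipschitz map $\chi\colon\R\to\R$ that is rational on $\psi(E)$. To construct it, enumerate $\psi(E)$ and add to the identity a series whose $j$-th term, $j\geq1$, has supremum and Lipschitz constant at most $2^{-j-1}$, vanishes at the earlier points, and corrects the value at the $j$-th point. Let $g$ be an integer multiple of $\chi\circ\psi\circ f$ with $\diam g(K)\ge4$. Then $g$ is flat, and near each point of $K\cap\bigcup_m\Lambda_m$ it is a rational constant.

Fix $m$. By compactness there is $r>0$ such that $g$ is a rational constant on $K\cap B(y,r)$ whenever $y\in K$ and $\dist(y,\Lambda_{m+1})\le2r$. Take a fine dyadic grid. To each vertex assign the value of $g$ at a nearest point of $K$, replaced by a close rational if it is irrational. The interpolant $g_m$ equals $g$ at the points of $K$ within $2r$ of $\Lambda_{m+1}$, and is as close to $g$ on $K$ as we wish. So we can arrange that
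\[
|g-g_m|\le2^{-m-2}(\dist(\cdot,\Lambda_{m+1})-r)_+\qquad\text{on }K.
\]
Player I wins by playing $g_0,g_1,\dots$ regardless of the moves of II.

Conversely, fix a winning strategy for I. A dyadic square $B$ of side $2^{-m}$, $m\ge1$, determines the first $m$ moves of II. Let $h_B$ be the resulting difference $g_m-g_{m-1}$. By \ref{G2}, $h_B$ vanishes on $K$ near $\Lambda_m$. So we can define $f_m$ on $K$ by $f_m=h_B$ on $K\cap B$, for each such $B$. Put $f=g_0+\sum_{m\ge1}f_m$. Since $|f-g_0|\le1$, the function $f$ is not constant.

Given $x\in K$, let II choose squares $B_m\ni x$. By \ref{G3}, the function $g=g_0+\sum_mh_{B_m}$ is flat at $x$. The difference $f_m-h_{B_m}$ vanishes on $K\cap B_m$ and near $\Lambda_m$, hence on a neighbourhood of $x$ in $K$. For $y\in K\setminus B_m$ it satisfies
\[
|f_m(y)-h_{B_m}(y)|\le2^{1-m}\dist(y,\Lambda_m)\le2^{1-m}|y-x|.
\]
Summing over $m$ shows that $f-g$ is flat at $x$. So $f$ is flat at $x$, and $K$ is a Whitney set.

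It remains to check that the payoff is $\bP^0_3$ jointly in $K$ and the play. Condition \ref{G1} is closed, and \ref{G2} is $\bP^0_3$. Under \ref{G2}, flatness of $\lim_mg_m$ at $x\in K$ means that for each rational $\eps>0$ there is a rational $\delta>0$ with
\[
|g_m(y)-g_m(x)|\le\eps|y-x|+2^{1-m}\quad\text{for all $m$ and all $y\in K$ with }|y-x|<\delta.
\]
For fixed $\eps$ and $\delta$ this is a closed condition, and the condition $x\notin K$ is open.
\end{proof}

\subsection{A normal form for games}

A \emph{slope function} assigns a number $\eps(w)\in(0,1]$ to each finite word $w$ over $\{0,1,2,3\}$, with $\eps(\emptyset)=1$ and $\eps(wi)\ge\eps(w)/2$. It defines the following \emph{slope game}. In each round player I either writes the letter $0$ or passes. If he passes, II writes one of the letters $1,2,3$. Player I wins if the resulting infinite word $y$ satisfies $\eps(y|m)\to0$.

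\begin{lemma}\label{LemSlope}
Let $X\subset2^\N$ be in $\Game\bP^0_3$. There are slope functions $\eps_\xi$, $\xi\in2^\N$, such that $\eps_\xi(w)$ depends only on $w$ and the first $|w|$ digits of $\xi$, and:
\begin{enumerate}
\item if $\xi\in X$, then I has a winning strategy in the slope game of $\eps_\xi$;
\item if $\xi\notin X$, then II has a winning strategy starting from any finite word.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\Game P$ with $P\in\bP^0_3$. Code a move $l\in\N$ of I by $l$ zeros followed by a nonzero letter. Code a move $l$ of II by $l$ ones followed by $2$ or $3$. Let $P'$ be the set of pairs $(\xi,y)$ such that either $y$ codes an infinite play $p$ with $(\xi,p)\in P$, or $y$ codes a finite play ending with a move of I and then continues with ones forever. The codes of infinite plays form a $G_\delta$ set on which decoding is continuous, so $P'\in\bP^0_3$. A winning strategy for either player in the original game translates into a winning strategy for the same player in the writing game with payoff $P'$; in the translation, I passes whenever II is spelling out a move.

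Now split the set of rounds into infinitely many infinite sets. Let $P''$ be the set of $(\xi,y)$ such that $(\xi,y')\in P'$ for each of the corresponding subsequences $y'$ of $y$. Then $P''\in\bP^0_3$. If $\xi\in X$, player I wins for the payoff $P''$ by using his strategy on each subsequence. If $\xi\notin X$, then II has a winning strategy in the original game, by determinacy. From any finite word, II wins for $P''$ by using it on a subsequence that has not yet begun.

A $G_\delta$ set of sequences consists of the sequences having infinitely many initial segments in a suitable set of words. So there are sets $R_j$, $j\in\N$, such that $(\xi,y)\in P''$ if and only if, for every $j$, we have $(\xi|m,y|m)\in R_j$ for only finitely many $m$. Put $\eps_\xi(\emptyset)=1$. For $|w|=m\ge1$, let $\eps_\xi(w)$ be the largest of $\eps_\xi(w|(m-1))/2$ and the numbers $2^{-j}$ with $(\xi|m,w)\in R_j$. Then $\eps_\xi(y|m)\to0$ if and only if $(\xi,y)\in P''$.
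\end{proof}

\subsection{Main construction}

Let us first describe the idea. Inside a square, the arc runs three times along almost the same horizontal line, and makes a detour at the first turn. A flat function can place its increment on the detour, which corresponds to the letter $0$. If instead it varies along one of the three strands, flatness forces almost the full increment onto each of them, and II may choose which strand to follow.

Fix a slope function $\eps$ and a planar $(20,320)$-pattern. All squares below are closed and parallel to the axes. The \emph{ports} of a square are the midpoints of its left and right sides. A \emph{unit} is a square carrying a homothetic copy of the pattern, and its $320$ small squares are its \emph{slots}.

We define a nested family of squares, called \emph{boxes}. Each box $Q$ has a type $w$, which is a word over $\{0,1,2,3\}$, a mass $\mu(Q)$, and the side
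\begin{equation}\label{eqSide}
r(Q)=\mu(Q)/\eps(w).
\end{equation}
The first box is $[0,1]^2$, with empty type and mass $1$.

Let $Q$ be a box of type $w$ and side $r$, translated to $[0,r]\times[-r/2,r/2]$. Put $L=16^{|w|+1}$ and $\rho=r/(8L)$. We place four \emph{rows} of units in $Q$.
\begin{itemize}
\item For $i=1,2,3$, row $i$ consists of $L_i=L$ units of side $\rho$, with centres $(r/4+2j\rho,\,2(i-2)\rho)$, $1\le j\le L$. The facing ports of consecutive units are joined by segments. The three units with a given $j$ form \emph{column} $j$.
\item Row $0$ consists of $L_0=1$ unit of side $r/8$, with centre $(3r/4,-r/4)$.
\end{itemize}
All units are at distance at least $r/8$ from $\partial Q$. We join the rows by five disjoint polygonal arcs in $Q$, which meet the rows and $\partial Q$ only at their endpoints:
\begin{itemize}
\item to the left of the columns, we join the left port of $Q$ to the left end of row $1$, and the left end of row $2$ to the left end of row $3$;
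\item to the right of the columns, we join the right end of row $1$ to the left end of row $0$, the right end of row $0$ to the right end of row $2$, and the right end of row $3$ to the right port of $Q$.
\end{itemize}
The resulting path traverses rows $1$ and $0$ forwards, row $2$ backwards, and row $3$ forwards.

In each slot of row $i$ we place a concentric box of type $wi$ and mass $\mu(Q)/(320L_i)$, called a \emph{child} of $Q$. By \eqref{eqSide} its side is at most $r/(160L_i)$, which is the side of the slot. We join its ports to those of the slot by horizontal segments, and repeat the construction in each child.

Let $\Gamma(\eps)$ consist of all the polygonal arcs drawn, including those in the units, and of the points that lie in infinitely many boxes. This is an arc. It meets each box in the subarc between the ports of that box.

\begin{proposition}\label{PropI}
If player I has a winning strategy in the slope game, then $\Gamma(\eps)$ is a Whitney set.
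\end{proposition}

\begin{proof}
Call a box \emph{live} if its type is consistent with the strategy. We define $f$ recursively, starting with the values $0$ and $1$ at the ports of the first box. Suppose that a live box $Q$ of type $w$ has the values $v$ and $v+\mu(Q)$ at its left and right ports.
\begin{itemize}
\item If I writes $0$ at $w$, let $f=v$ on the part of $\Gamma(\eps)\cap Q$ before row $0$, and $f=v+\mu(Q)$ on the part after it. Along row $0$, let $f$ increase by equal steps across the children.
\item If I passes at $w$, let $f$ go from $v$ at the left end to $v+\mu(Q)$ at the right end of each of the rows $1,2,3$, by equal steps across the children. Let $f=v+\mu(Q)$ on row $0$.
\end{itemize}
In both cases $f$ is constant on each polygonal arc, and the step across a live child equals its mass. The values of $f$ in $Q$ lie in $[v,v+\mu(Q)]$, so $f$ extends continuously to the points lying in infinitely many live boxes. At all other points it is locally constant.

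Let $x$ lie in live boxes $Q_0\supset Q_1\supset\cdots$ of consecutive generations, with sides $r_m$ and masses $\eps_mr_m$. The strategy is winning, so $\eps_m\to0$. Let $y\in\Gamma(\eps)\cap(Q_m\setminus Q_{m+1})$, and let $Q_{m+1}$ lie in row $i$ of $Q_m$. We show that
\begin{equation}\label{eqFlat}
|f(y)-f(x)|\le C(\eps_m+\eps_{m+1})|y-x|
\end{equation}
for an absolute constant $C$. Since $m\to\infty$ as $y\to x$, this proves that $f$ is flat at $x$.

The point $x$ is at distance at least $r_{m+1}/8$ from $\partial Q_{m+1}$. If $y$ lies in the slot of $Q_{m+1}$, then $|f(y)-f(x)|\le\eps_{m+1}r_{m+1}$, and \eqref{eqFlat} follows. Otherwise $|y-x|$ is at least one eighth of the side of the slot, that is,
\[
|y-x|\ge\frac{r_m}{1280L_i}.
\]
If $i=0$, we conclude from $|f(y)-f(x)|\le\eps_mr_m$. If $i\ne0$, consider the function of the abscissa on $Q_m$ that equals $v$ up to $r_m/4+\rho$, equals $v+\mu(Q_m)$ from $r_m/2+\rho$ on, and is affine in between. It is $4\eps_m$-Lipschitz, and it differs from $f$ by at most $\mu(Q_m)/L_i$ on $\Gamma(\eps)\cap Q_m$. Hence
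\[
|f(y)-f(x)|\le4\eps_m|y-x|+2\eps_mr_m/L_i,
\]
which again gives \eqref{eqFlat}.
\end{proof}

\begin{proposition}\label{PropII}
If player II has a winning strategy in the slope game starting from any finite word, then every flat function on $\Gamma(\eps)$ is constant.
\end{proposition}

\begin{proof}
Suppose that $f$ is flat and non-constant. The set $S$ of points at which $f$ is not locally constant is nonempty and compact. Since $f$ is constant on polygonal arcs, each point of $S$ lies in infinitely many boxes. The closed sets
\[
\{x\in S:|f(y)-f(x)|\le|y-x|\text{ for all }y\in\Gamma(\eps)\text{ with }|y-x|<1/j\},\qquad j\geq1,
\]
cover $S$. By the Baire category theorem, there is a box $Q^*$ that meets $S$ and satisfies
\begin{equation}\label{eqBaire}
|f(y)-f(x)|\le|y-x|\qquad\text{for all }x\in S\cap Q^*\text{ and }y\in\Gamma(\eps)\cap Q^*.
\end{equation}

For a box $Q$, let $\Delta(Q)$ be the increment of $f$ from its left port to its right port, and put $\theta(Q)=|\Delta(Q)|/\mu(Q)$. Let $\Delta_i$ be the increment from the left end to the right end of row $i$. This is the sum of the increments of the children in that row, whose masses add up to $\mu(Q)$. Therefore
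\begin{equation}\label{eqRow}
\text{row $i$ contains a child $Q'$ with }\theta(Q')\ge|\Delta_i|/\mu(Q).
\end{equation}
Since $\Delta(Q)=\Delta_1+\Delta_0-\Delta_2+\Delta_3$, some child satisfies $\theta(Q')\ge\theta(Q)/4$.

Some box inside $Q^*$ has $\theta>0$. Otherwise $f$ would take a single value on all the polygonal arcs in $Q^*$, and so on $\Gamma(\eps)\cap Q^*$, although $S$ meets the interior of $Q^*$. Starting from such a box and losing at most a factor $4$ in each generation, we reach a box $Q^{**}\subset Q^*$, of some type $w_0$, with
\begin{equation}\label{eqStart}
\theta(Q^{**})>2\cdot8^{-|w_0|}.
\end{equation}

\begin{claim}\label{ClaimChoice}
Let $Q\subset Q^*$ be a box of type $w$. Either row $0$ contains a child $Q'$ with $\theta(Q')\ge\theta(Q)$, or each of the rows $1,2,3$ contains a child $Q'$ with $\theta(Q')\ge\theta(Q)-8^{-|w|}$.
\end{claim}

If $S$ meets no column of $Q$, then $\Delta_1=\Delta_2=\Delta_3=0$. So $\Delta_0=\Delta(Q)$, and \eqref{eqRow} gives the first alternative.

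Suppose that $S$ meets some column. For $i=1,2,3$, let $v_{i,0}$ be the value of $f$ at the left end of row $i$, and $v_{i,j}$ its value at the right port of the $j$-th unit. Put $o_j=\max_{i,i'}|v_{i,j}-v_{i',j}|$. A column has diameter less than $6\rho$. So if column $j$ meets $S$, then \eqref{eqBaire} gives $o_{j-1},o_j\le12\rho$. If it does not, then $o_{j-1}=o_j$. Hence $o_j\le12\rho$ for all $0\leq j\leq L$. Now $\Delta(Q)=v_{3,L}-v_{1,0}$ and $\Delta_i=v_{i,L}-v_{i,0}$. Using $\eps(w)\ge2^{-|w|}$, we get
\[
\frac{|\Delta_i-\Delta(Q)|}{\mu(Q)}\le\frac{24\rho}{\mu(Q)}=\frac{3}{L\,\eps(w)}\le8^{-|w|},\qquad i=1,2,3.
\]
By \eqref{eqRow}, the second alternative holds. This proves the claim.

\smallskip
Let II follow a winning strategy from $w_0$. We play for I while descending through the boxes, starting at $Q^{**}$. If the first alternative of Claim \ref{ClaimChoice} holds, we write $0$ and move to the child it provides. Otherwise we pass, and move to the child provided in the row named by II. We obtain nested boxes $Q_m$, with sides $r_m$ and masses $\eps_mr_m$, which shrink to a point $x$.

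By \eqref{eqStart} there is $\kappa>0$ with $\theta(Q_m)\ge\kappa$ for all $m$, that is, $|\Delta(Q_m)|\ge\kappa\eps_mr_m$. Since II wins, $\eps_m\not\to0$. But both ports of $Q_m$ are within $2r_m$ of $x$, so flatness at $x$ gives $\Delta(Q_m)=o(r_m)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDiff}(1)]
By Theorem \ref{ThmGame}, $\mathcal W_2\in\Game\bP^0_3$. Given $X\subset2^\N$ in this class, take $\eps_\xi$ from Lemma \ref{LemSlope}. The first $m$ generations of $\Gamma(\eps_\xi)$ depend only on $\xi|m$, and the boxes of generation $m$ have side at most $160^{-m}$. So $\xi\mapsto\Gamma(\eps_\xi)$ is continuous. By Propositions \ref{PropI} and \ref{PropII}, the arc $\Gamma(\eps_\xi)$ is a Whitney set if and only if $\xi\in X$.
\end{proof}

\section{Whitney's problem: The differentiable case in higher dimensions}\label{SecSpace}

In space, a continuum can force all level sets of a flat function to contain long segments. The function then cannot adapt to the position of a point along such a segment, and the alternating moves of Section \ref{SecPlane} turn into one existential quantifier followed by one universal quantifier.

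\begin{proof}[Proof of Theorem \ref{ThmDiff}(2)]
A continuum $K$ lies in $\mathcal W_n$ if and only if there is $f\in C([0,1]^n)$ whose restriction to $K$ is non-constant and flat at every $x\in K$. Flatness at $x$ is a Borel condition on $(K,f,x)$, so $\mathcal W_n\in\bS^1_2$. It suffices to construct the reduction for $n=3$.

Let $X\subset2^\N$ be $\bS^1_2$. Analytic sets are projections of $G_\delta$ sets along $2^\N$. So there is a set $R$ of triples of binary words such that
\begin{equation}\label{eqSigma}
\xi\in X\iff\exists z\in2^\N\ \forall y\in2^\N:\ (\xi|j,z|j,y|j)\in R\text{ for only finitely many }j.
\end{equation}

\smallskip\noindent\textbf{Part 1: Construction.}
Let $\Gamma$ be the arc of Subsection \ref{SubArcs} for a planar $(5,16)$-pattern and the tree of all words. Give eight of the sixteen letters the colour $0$ and the others the colour $1$. Write $z(s)$ for the sequence of colours of a word $s$. Put $\ell_j=16^{-2^j}$.

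The arc $\Gamma$ cuts the open unit square into two Jordan domains, each of which has $\Gamma$ in its boundary. So for each $j$ there are connected finite unions of segments $H_j^0,H_j^1$ in the open square with the following properties. Each of them comes within $\ell_j$ of every point of $\Gamma$. Each meets $\Gamma$ in exactly one point, which lies on $P_0$ for $H^0_j$ and on $P_{16}$ for $H^1_j$.

For $y\in2^\N$, for a binary word $w=w_0\dots w_{j-1}$ and for $e\in\{0,1\}$, define the heights
\[
\tau(y)=\sum_{i\in\N}4y_i\ell_i,\qquad\tau^e_w=\sum_{i<j}4w_i\ell_i+(1+e)\ell_j.
\]
Since $\sum_{i>j}4\ell_i\le\ell_j/2$, all heights lie in $[0,1]$, the heights $\tau_w^e$ are distinct, and
\begin{equation}\label{eqHeights}
|\tau(y)-\tau_w^e|\le4\ell_j\ \text{ if }y|j=w,\qquad|\tau(y)-\tau_w^e|\ge\ell_{j-1}\ \text{ if }y|j\ne w.
\end{equation}

Fix $\xi\in2^\N$. Call a pair $(s,w)$ with $|s|=2^j$ and $|w|=j\geq1$ \emph{marked} if $(\xi|j,z(s)|j,w)\in R$. The two \emph{hairs} of such a pair are the sets $S_s(H_j^e)\times\{\tau_w^e\}$, $e=0,1$, and $j$ is their \emph{level}. Let $K_\xi$ be the union of the wall $\Gamma\times[0,1]$ and the hairs of all marked pairs.

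The hairs are pairwise disjoint, and each meets the wall in one point. There are finitely many of each level, and their diameters tend to $0$ as the level grows. So $K_\xi$ is a continuum, and it depends continuously on $\xi$.

\smallskip\noindent\textbf{Part 2: If $\xi\notin X$, then $K_\xi$ is not a Whitney set.}
Let $f$ be flat on $K_\xi$. It is constant on segments. So $f(u,t)=\varphi(u)$ on the wall, for a continuous function $\varphi$ which is constant on each connector. On the two hairs of $(s,w)$, the function $f$ takes the values $\varphi(a_s)$ and $\varphi(b_s)$.

Suppose that $f$ is not constant. The connectors are dense in $\Gamma$, so $\Delta_s:=\varphi(b_s)-\varphi(a_s)$ is nonzero for some $s$. Also $\Delta_s=\sum_{i=1}^{16}\Delta_{si}$ for every $s$. Choosing at each step a term of largest modulus, we find an infinite word $u$ and $\kappa>0$ with $|\Delta_{u|m}|\ge\kappa16^{-m}$ for all large $m$.

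Apply \eqref{eqSigma} to $z=z(u)$. There is $y$ such that $(u|2^j,y|j)$ is marked for infinitely many $j$. By \eqref{eqHeights}, both hairs of such a pair come within $5\ell_j$ of the point $(u,\tau(y))$. For large $j$ the values of $f$ on them differ by at least $\kappa\ell_j$. This contradicts flatness at that point.

\smallskip\noindent\textbf{Part 3: If $\xi\in X$, then $K_\xi$ is a Whitney set.}
Let $z$ be a witness in \eqref{eqSigma}, and let $C_z$ be the set of infinite words with colour sequence $z$. Let $\mu$ be the uniform probability measure on $C_z$, so that $\mu(Q_s)\le8^{-|s|}$. Define $f(u,t)=f_\mu(u)$ on the wall, and extend $f$ as a constant along each hair. Then $f$ is not constant. It is locally constant off the wall, and its restriction to the wall is flat by Lemma \ref{LemArc}, because $8>5$.

Let $p=(u,t)$ be a point of the wall. Each single hair either misses $p$ or carries the value $f(p)$. So it remains to consider points $p'\to p$ on hairs of marked pairs $(s,w)$ whose levels $j$ tend to infinity. By \eqref{eqHeights}, such points exist only if $t=\tau(y)$ for some $y\in2^\N$. There are three cases.
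\begin{itemize}
\item If $u\notin C_z$, then $f_\mu$ is constant near $u$. Since $a_s,b_s\to u$, we have $f(p')=f(p)$ eventually.
\item Suppose that $u\in C_z$ and $s\ne u|2^j$. Let $m$ be the length of the longest common initial segment of $s$ and $u$. Then $|p'-p|\ge c5^{-m}$, so $m\to\infty$, and $|f(p')-f(p)|\le8^{-m}$.
\item Suppose that $u\in C_z$ and $s=u|2^j$. By the choice of $z$ we have $w\ne y|j$ for large $j$. So $|p'-p|\ge\ell_{j-1}=4^{-2^j}$, while $|f(p')-f(p)|\le8^{-2^j}$.
\end{itemize}
In each case $f(p')-f(p)=o(|p'-p|)$. Hence $f$ is flat.
\end{proof}

\section{Open problems}

The proof of Theorem \ref{ThmReal} uses a euclidean space whose dimension is much larger than the box dimension of $M$.

\begin{question}
Given $s>0$, what is the least $n$ such that every compact metric space of upper box dimension less than $s$ is isometric to the curve-flat quotient of a compact subset of $\R^n$? Which spaces arise from the plane, up to bi-Lipschitz equivalence?
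\end{question}

Theorem \ref{ThmDiff} concerns first derivatives only, while Theorem \ref{ThmSmooth} covers every order.

\begin{question}
Let $2\le k<n$. What is the exact complexity of the family of continua $K\subset\R^n$ for which some $k$ times differentiable function on $\R^n$ is critical and non-constant on $K$?
\end{question}

\end{document}
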